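\documentclass[11pt]{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{ex}[theorem]{Example}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\hZ}{\widehat Z}
\newcommand{\hS}{\widehat S}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\CT}{CT}
\DeclareMathOperator{\hgt}{ht}

\begin{document}

\title[Correction factors of affine multiple Dirichlet series]{Correction factors of affine quadratic multiple Dirichlet series}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The quadratic Weyl group multiple Dirichlet series of a simply-laced affine root system is a Chinta--Gunnells average times a correction factor, which depends only on the minimal imaginary root. We evaluate this factor in all types by a single product formula. We also compute the residues of the series, and continue it meromorphically with poles only along real roots.
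\end{abstract}

\maketitle

\section{Introduction}

Let $W$ be the Weyl group of a finite root system. Macdonald \cite{M72} proved that
\[
\sum_{w\in W}\prod_{\alpha>0}\frac{1-te^{-w\alpha}}{1-e^{-w\alpha}}=\sum_{w\in W}t^{\ell(w)} .
\]
For a Kac--Moody root system the quotient of the two sides is a nontrivial series, called the correction factor. Its product expansion is studied in \cite{MPW}, and its expansion into characters by Lee, Liu and Oliver in \cite{LLO}. In affine type it depends only on the minimal imaginary root $\delta$, and it is an explicit product by the work of Macdonald \cite{M03} and Cherednik \cite{Ch}.

A second correction factor occurs for Weyl group multiple Dirichlet series. Here too a sum over $W$ gives the right answer in finite type, and is off by a function of $\delta$ in affine type. In this paper we evaluate that function for the quadratic series.

Let $\Phi$ be the set of real roots of type $\widetilde A_n$ ($n\ge2$), $\widetilde D_n$ or $\widetilde E_n$, with simple roots $\alpha_i$, $i\in I=\{0,\dots,n\}$. Let $Q$ be the root lattice, $Q^+$ its positive cone, and $(\,,)$ the invariant form with $(\alpha_i,\alpha_i)=2$. We use formal exponentials $x^\lambda$, and put $x_i=x^{\alpha_i}$ and $y=x^\delta$. Let $f=\sum_{\lambda\in Q^+}f_\lambda(u)x^\lambda$ with $f_\lambda\in\Z[u]$ and $f_0=1$. For a prime power $q\equiv1\pmod 4$, the \emph{multiple Dirichlet series with local factor $f$} is
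\[
\mathcal D_qf=\sum_{(\lambda_p)}\ \prod_{\{p,p'\}}\Big(\frac p{p'}\Big)^{(\lambda_p,\lambda_{p'})}\prod_pf_{\lambda_p}(|p|^{-1/2})\,x^{\deg(p)\lambda_p}.
\]
Here $p$ runs over the monic irreducibles of $\mathbb F_q[t]$, $\{p,p'\}$ over pairs of distinct ones, and $(\lambda_p)$ over finitely supported families in $Q^+$. The symbol is the quadratic residue symbol. Up to a rescaling of variables, the axioms of Diaconu--Pa\c sol \cite{DP} and Whitehead \cite{W1} ask that
\begin{itemize}
\item[(A1)] $\mathcal D_qf=f|_{u=q^{1/2}}$ for all $q\equiv1\pmod4$;
\item[(A2)] $f\equiv1+u\sum_ix_i\pmod{u^2}$, and $f_{\alpha_i}=u$.
\end{itemize}
They have a unique solution, which we denote by $\cZ$. Sawin \cite{S} identifies its coefficients with traces of Frobenius on intersection complexes. We will not assume its existence.

The sum over $W$ is the following. Put $wx^\lambda=x^{w\lambda}$, $\eps_\beta x^\lambda=(-1)^{(\lambda,\beta)}x^\lambda$, $P_\beta^\pm=(1\pm\eps_\beta)/2$, and
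\[
J_\beta=\frac{1-ux^{-\beta}}{1-ux^\beta}P_\beta^++x^{-\beta}P_\beta^- .
\]
The operators $\sigma_i=J_{\alpha_i}s_i$ satisfy the Coxeter relations \cite{CG}, and so define operators $\sigma_w$, $w\in W$. The \emph{Chinta--Gunnells average} is
\[
Z=\sum_{w\in W}\sigma_w(1/\Delta),\qquad \Delta=\prod_{m\ge1}(1-y^{2m})^n\prod_{\beta\in\Phi^+}(1-x^{2\beta}).
\]
Our first main result computes the correction factor $\cZ/Z$.

\begin{theorem}\label{main}
Let $\kappa$ be the nullity modulo $2$ of the Cartan matrix of the underlying finite root system. Thus $\kappa=2$ for $\widetilde D_n$ with $n$ even; $\kappa=1$ for $\widetilde A_n$ and $\widetilde D_n$ with $n$ odd, and for $\widetilde E_7$; and $\kappa=0$ otherwise. Then
\[
\cZ=Z\prod_{m\ge1,\ m\ \mathrm{odd}}(1-u^2y^m)^{-\kappa}.
\]
Moreover, $\cZ\prod_{\beta\in\Phi^+}(1-u^2x^{2\beta})$ is holomorphic for $u\in\C$ and $|y|<1$.
\end{theorem}

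In particular, the poles of the correction factor are all cancelled by zeros of $Z$. The proof goes through a formula for residues, which is our second main result. For a reducible system $\cZ$ denotes the product over the components, where a component of type $\widetilde A_1$ contributes $\prod_{\beta>0}(1-ux^\beta)^{-1}$.

\begin{theorem}\label{residue}
Let $i\in I$ and $\Phi_i=\Phi\cap\alpha_i^\perp$. On $x_i=1/u$ we have
\[
(1-ux_i)\cZ=\cZ_{\Phi_i}\prod_{\substack{\beta\in\Phi^+\\(\beta,\alpha_i)=1}}\frac1{1-u^2x^{2\beta}}\ \prod_{m\ge1}\frac1{(1-y^{2m})(1-u^2y^{2m})}.
\]
\end{theorem}

The problem of the correction factor arose in the work of Bucur and Diaconu \cite{BD} on the fourth moment of quadratic $L$-functions, which corresponds to $\widetilde D_4$. Whitehead \cite{W1} showed that $\cZ$ is determined by an iterated residue, and computed that residue up to a function of $y$. He conjectured a value for the missing function, and proved it in type $\widetilde A$ \cite{W2}. Proposition \ref{iterated} below determines the residue in all types. For $\widetilde D_4$, the formula of Theorem \ref{main} is due to Diaconu, Pa\c sol and Popa \cite{DPP}, who used an extra functional equation in $u$. To our knowledge it was not known in any other type covered here. For general Kac--Moody root systems, the averages were introduced in \cite{LZ} and are studied further in \cite{PP,PW}.

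Two of our tools come from this literature. The description of a residue by the orthogonal root system was found in finite type by Diaconu, Ion, Pa\c sol and Popa \cite{DIPP}. The use of an Eulerian residue to check (A1) is Whitehead's. What is added here is the control of the functions of $y$. We find their limits as $u\to0$, and locate their zeros by shifting contours. The Eulerian residue is special to quadratic symbols, and we do not treat characters of higher order or indefinite root systems.

In Section \ref{s2} we establish the basic properties of $Z$. In Section \ref{s3} we compute its residues up to a series $G(u,y)$, which is evaluated in Section \ref{s4}. In Section \ref{s5} we verify the axioms for $Z/G$. The Appendix checks the theorems on some small imaginary roots.

\section{The Chinta--Gunnells average}\label{s2}

Our terminology follows \cite{Kac}. In Sections \ref{s2}--\ref{s4} we also allow type $\widetilde A_1$, for which $\kappa=1$. Put
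\[
h=\hgt\delta,\quad D=\prod_{\beta\in\Phi^+}(1-u^2x^{2\beta}),\quad \Omega=\{x\in\C^I:|y|<1\},\quad \CT(f)=\sum_mf_{m\delta}y^m .
\]
Let $\Psi$ be the set of roots orthogonal to some pairwise orthogonal roots. It is a union of irreducible affine systems (possibly none), all with the same $\delta$, and we give it the positive roots $\Psi\cap\Phi^+$. Series such as $Z_\Psi$ are defined as products over the components, and the numbers $n(\Psi)$ and $\kappa(\Psi)$ as sums.

Given a reduced word $w=s_{i_1}\cdots s_{i_k}$, put $\beta_j=s_{i_1}\cdots s_{i_{j-1}}\alpha_{i_j}$. These roots form the set $\Phi_w=\Phi^+\cap w\Phi^-$, and $\sigma_w=J_{\beta_1}\cdots J_{\beta_k}w$. Since $s_i\Delta=-x^{-2\alpha_i}\Delta$, we have
\begin{equation}\label{S}
S:=\Delta Z=\sum_{w\in W}K_{\beta_1}\cdots K_{\beta_k}1,\qquad K_\beta=-x^{2\beta}J_\beta=\frac{x^\beta(u-x^\beta)}{1-ux^\beta}P^+_\beta-x^\beta P^-_\beta .
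\end{equation}

\begin{lemma}\label{basic}\hfill
\begin{enumerate}
\item We have $Z\in\Z[u][[x]]$ and $\CT(S)=1$.
\item We have $Z|_{u=0}=1$ and $Z|_{u=-1}=\prod_{\beta\in\Phi^+}(1+x^\beta)^{-1}\prod_{m\ge1}(1+y^m)^{-n}$.
\item The function $DZ$ is holomorphic on $\C\times\Omega$, and $\sigma_wZ=Z$ for all $w$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The term of $w$ in \eqref{S} is $x^{\beta_1+\dots+\beta_k}$ times a series in the $x^{\beta_j}$ over $\Z[u]$. For $w\ne1$, the element $w^{-1}$ makes all its exponents negative. Since $w^{-1}\delta=\delta$, none of them lies in $\Z\delta$.

(2) At $u=0$ the operator $K_\beta$ acts as $-x^{2\beta}$ on series supported on $2Q$. At $u=-1$ it equals $-x^\beta$. In both cases apply the denominator identity.

(3) On a compact set stable under sign changes, $(1-u^2x^{2\beta})K_\beta$ has norm $O(\max|x^\beta|)$, and these bounds are summable over $\Phi^+$. As $w$ is determined by $\Phi_w$, the series for $DS$ converges locally uniformly. Hence $Z$ is meromorphic and $\sigma_wZ=Z$.

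It remains to exclude poles of $Z$ on $x^{2\beta}=1$. On $x_i=1$ we have $s_i=1$ and $K_{\alpha_i}=-1$. On $x_i=-1$ we have $s_i=\eps_{\alpha_i}$ and $K_{\alpha_i}=-\eps_{\alpha_i}$. So $S=K_{\alpha_i}s_iS$ vanishes on $x_i^2=1$, and $Z$ has no pole there. For $\beta=w\alpha_i$ use $Z=\sigma_wZ$, noting that the $J_{\beta_j}$ are regular at generic points of $x^{2\beta}=1$.
\end{proof}

Let $I'\subsetneq I$, and expand $Z$ in the variables $x_k$, $k\notin I'$. Finitely many $w$ contribute to each coefficient, so the coefficients are rational in the other variables. By Lemma \ref{basic}(3),
\begin{equation}\label{den}
\text{their denominators divide }\textstyle\prod_\beta(1-u^2x^{2\beta}),\ \text{over $\beta\in\Phi^+$ supported on $I'$.}
\end{equation}
Call a polynomial $A(X)$ \emph{palindromic of degree $d$} if $A(X)=X^dA(1/X)$.

\begin{definition}
A series $f=\sum_{\lambda\in Q^+}f_\lambda x^\lambda$ is \emph{invariant at $i$} if the following holds for every $\lambda'\in Q^+$ not involving $\alpha_i$, with $N=-(\lambda',\alpha_i)$. For $N$ odd, $\sum_af_{\lambda'+a\alpha_i}X^a$ is a palindromic polynomial of degree $N-1$. For $N$ even, its product with $1-uX$ is a palindromic polynomial of degree $N$. Equivalently, for all $\lambda\in Q$,
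\begin{align}
f_\lambda&=f_{s_i\lambda-\alpha_i}&&\text{if $(\lambda,\alpha_i)$ is odd,}\label{odd}\\
f_\lambda&=f_{s_i\lambda}+uf_{\lambda-\alpha_i}-uf_{s_i\lambda-\alpha_i}&&\text{if $(\lambda,\alpha_i)$ is even.}\label{even}
\end{align}
We say that $f$ is \emph{invariant} if it is invariant at every $i$.
\end{definition}

The series $Z$ is invariant. Indeed, $\sigma_iZ=Z$ gives these symmetries as identities of rational functions. By \eqref{den} the only possible poles are $X=\pm1/u$, and the symmetry $X\mapsto1/X$ excludes them.

\begin{lemma}\label{unique}
Let $u$ be an indeterminate or a complex number. Every invariant series has the form $g(y)Z$.
\end{lemma}

\begin{proof}
Subtracting a multiple of $Z$, we may assume that $\CT(f)=0$. If $f\neq0$, take $\lambda$ of least height in its support. By \eqref{odd} and \eqref{even}, $(\lambda,\alpha_i)\le0$ for all $i$. Hence $\lambda\in\Z\delta$, a contradiction.
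\end{proof}

Next we study the coefficients $z_\lambda$ of $Z$ near $u=0$. Let $\|\cdot\|$ be the norm on $(Q/\Z\delta)\otimes\mathbb R$ whose unit ball is the convex hull of the roots. It is $W$-invariant. For $\beta\in\Phi$ we have
\begin{equation}\label{norm}
\|\lambda\|\ge(\lambda,\beta)/2,\quad\text{with equality only if }\lambda\in\mathbb R_{\ge0}\beta+\mathbb R\delta,
\end{equation}
since every root not congruent to $\beta$ modulo $\delta$ has pairing at most $1$ with $\beta$.

\begin{lemma}\label{order}
Assume that $n\ge2$.
\begin{enumerate}
\item The polynomial $z_\lambda$ vanishes at $u=0$ to order at least $\|\lambda\|$.
\item For $k\ge0$ and $j\in I$, the value of $u^{-k}\sum_mz_{k\alpha_j+m\delta}\,y^m$ at $u=0$ is
\[
L_k=\prod_{1\le m\le k/2}(1-y^{2m})^{-1}.
\]
\item The series $Z$ satisfies {\rm(A2)}.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) We use induction on the height. For $\lambda\in\Z\delta$ there is nothing to prove. Otherwise choose $i$ with $(\lambda,\alpha_i)>0$. Then $\lambda$ lies between $\lambda+\alpha_i$ and its reflection $s_i\lambda-\alpha_i$, so $\|s_i\lambda-\alpha_i\|\ge\|\lambda\|$. Also $\|\lambda-\alpha_i\|\ge\|\lambda\|-1$. Now apply \eqref{odd} or \eqref{even}.

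(2) For $\lambda\in k\beta+\Z\delta$ with $\beta\in\Phi$, let $c(\lambda)$ be the coefficient of $u^k$ in $z_\lambda$. Let $k\ge1$. If $(\beta,\alpha_j)=1$, then \eqref{norm} gives $\|\lambda\pm\alpha_j\|\ge k\pm\frac12$. Hence \eqref{odd}, \eqref{even} and (1) give
\begin{equation}\label{lead}
c(\lambda)=0\quad(k\text{ odd}),\qquad c(\lambda)=c(s_j\lambda)\quad(k\text{ even}).
\end{equation}
If $\beta=\alpha_j$, we get in the same way $c(\lambda)=c(s_j\lambda)+c(\lambda-\alpha_j)$.

Let $L_k'=\sum_mc(k\alpha_j+m\delta)y^m$, so that $L_0'=1$. For $k$ odd we have $c(-k\alpha_j+m\delta)=0$, because $-\alpha_j$ has pairing $1$ with a neighbor of $\alpha_j$. Thus $L_k'=L_{k-1}'$.

Now let $k$ be even. A positive root of height less than $h$ can be carried to any simple root by simple reflections $s_l$, each applied to a root having pairing $\pm1$ with $\alpha_l$. To see this, lower the height until the root is simple, and then move along edges by $\alpha_l\mapsto\alpha_l+\alpha_{l'}\mapsto\alpha_{l'}$. Applying this to $\delta-\alpha_j$, we get from \eqref{lead} that
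\[
c(-k\alpha_j+m\delta)=c(k\alpha_j+(m-k)\delta).
\]
Thus $L_k'=y^kL_k'+L_{k-1}'$, and $L_k'=L_k$ follows.

(3) If $\|\lambda\|\le1$, then $\lambda\in\Phi\cup\Z\delta$. A root that is not congruent to a simple root modulo $\delta$ has pairing $1$ with some $\alpha_j$. So \eqref{lead} and $L_1=1$ give $Z\equiv1+u\sum_ix_i+ug(y)\pmod{u^2}$ for some $g$. The series $\Delta$ is supported on $2Q$, and $\alpha_i\notin2Q+\Z\delta$. Hence $\CT(\Delta Z)=1$ forces $g=0$. Finally, $z_{\alpha_i}=u$ by \eqref{even}.
\end{proof}

\section{A formula for the residues}\label{s3}

For an invariant series $f$, put $\Res_if=(1-ux_i)f|_{x_i=1/u}$. Only exponents $\lambda$ with $(\lambda,\alpha_i)=2k$ even contribute, and on $x_i=1/u$ we have $x^\lambda=u^{-k}x^{\lambda-k\alpha_i}$. We therefore regard $\Res_if$ as a series supported on $Q^+\cap\alpha_i^\perp$. By telescoping,
\begin{equation}\label{limit}
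\text{the coefficient of $x^\nu$ in $\Res_if$ is $u^{-k}f_{\nu+k\alpha_i}$ for all large $k$.}
\end{equation}
Put
\[
E_i=\prod_{\substack{\beta\in\Phi^+\\(\beta,\alpha_i)=1}}(1-ux^{2\beta-\alpha_i}),\qquad \theta=\prod_{m\ge1}\frac1{(1-y^{2m})(1-u^2y^{2m})}.
\]
On $x_i=1/u$ the factors of $E_i$ are $1-u^2x^{2\beta}$.

\begin{lemma}\label{move}
Let $(\alpha_i,\alpha_j)=-1$ and $w=s_js_i$, so that $w\alpha_j=\alpha_i$. Then, coefficient by coefficient,
\[
E_i\Res_iZ=w(E_j\Res_jZ),\qquad Z_{\Phi_i}=wZ_{\Phi_j}.
\]
\end{lemma}

\begin{proof}
Put $\gamma=\alpha_i+\alpha_j$. Then $\Phi_w=\{\alpha_j,\gamma\}$ contains no root orthogonal to $\alpha_i$. So $w\Phi_j^+=\Phi_i^+$, which gives the second identity.

For the first, we work with series in the $x_k$, $k\ne i,j$, whose coefficients are rational in $x_i,x_j$. Write $J_\beta=a(x^\beta)+b(x^\beta)\eps_\beta$, where
\[
a(t)=\frac{(1-u)(1+t)}{2t(1-ut)},\qquad b(t)=\frac{(1+u)(t-1)}{2t(1-ut)} .
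\]
With $t=x_j$, $t'=x^\gamma$ and $g=wZ$, the identity $Z=J_{\alpha_j}J_\gamma g$ reads
\[
Z=a(t)a(t')g+a(t)b(t')\eps_\gamma g+b(t)a(-t')\eps_{\alpha_j}g+b(t)b(-t')\eps_{\alpha_i}g .
\]
The function $g$ has no pole on $x_i=-1/u$, and both $\eps_\gamma$ and $\eps_{\alpha_j}$ change the sign of $x_i$. So the middle terms have no pole on $x_i=1/u$. The residue of $g$ there is $w\Res_jZ$, which is fixed by $\eps_{\alpha_i}$. For $t'=t/u$ we compute
\[
a(t)a(t')+b(t)b(-t')=\frac{t+u}{4t^2(1-ut)}\cdot\frac{4(1-ut)(t-u)}{1-t^2}=\frac{1-u^2t^{-2}}{1-t^2}.
\]
Since $w\gamma=-\alpha_j$, this means that
\[
(1-u^2x^{2\gamma})\Res_iZ=w\big((1-u^2x^{2\gamma})\Res_jZ\big).
\]
By \eqref{den}, in $t\ne0$ the left side can have poles only at $t=\pm1/u$, and the right side only at $t=\pm u^2$. So the coefficients on both sides are Laurent polynomials in $t$. Finally, $w$ maps the positive roots $\beta\ne\gamma$ with $(\beta,\alpha_j)=1$ bijectively onto those with $(\beta,\alpha_i)=1$. Multiplying by the corresponding factors gives the claim.
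\end{proof}

\begin{proposition}\label{onestep}
Let $n\ge2$. There is a series $\xi\in\Z[u][[y]]$, independent of $i$, with $\Res_iZ=\xi Z_{\Phi_i}/E_i$. It satisfies
\[
\xi|_{u=0}=\theta|_{u=0},\qquad \xi|_{u=-1}=\theta|_{u=-1}\prod_{m\ \mathrm{odd}}(1-y^m)^{\kappa-\kappa(\Phi_i)}.
\]
\end{proposition}

\begin{proof}
Choose $\xi$ so that $R_i=E_i\Res_iZ-\xi Z_{\Phi_i}$ has $\CT(R_i)=0$. By Lemma \ref{move}, $\xi$ is independent of $i$, and $R_i=s_js_iR_j$ for $j$ adjacent to $i$. If $\alpha_k\perp\alpha_i$, then $R_i$ is invariant at $k$. Indeed, this holds for $\Res_iZ$ by \eqref{limit}, and for $Z_{\Phi_i}$ because $\alpha_k$ is simple in $\Phi_i$; and $E_i$ is fixed by $s_k$ and $\eps_{\alpha_k}$.

Suppose that the $R_i$ are not all zero. Choose $i$, and $\nu$ in the support of $R_i$, with $\hgt\nu$ as small as possible. For $j$ adjacent to $i$, the vector
\[
s_is_j\nu=\nu-(\nu,\alpha_j)(\alpha_i+\alpha_j)
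\]
is in the support of $R_j$, so $(\nu,\alpha_j)\le0$. For $\alpha_k\perp\alpha_i$ we have $(\nu,\alpha_k)\le0$, as in Lemma \ref{unique}. Also $(\nu,\alpha_i)=0$. Hence $\nu\in\Z\delta$, a contradiction.

For $\nu\perp\alpha_i$, \eqref{norm} gives $\|\nu+k\alpha_i\|\ge k$, with equality only if $\nu\in\Z\delta$. By \eqref{limit} and Lemma \ref{order}, $\Res_iZ$ has coefficients in $\Z[u]$, and its value at $u=0$ is $\lim_kL_k=\theta|_{u=0}$. Since $E_i$ and $Z_{\Phi_i}$ equal $1$ at $u=0$, we obtain $\xi\in\Z[u][[y]]$ and the first formula.

At $u=-1$ we use Lemma \ref{basic}(2). On $x_i=-1$, the roots $\pm\alpha_i+m\delta$ with $m\ge1$ contribute $(1-y^m)^{-2}$. The pairs $\beta,\beta-\alpha_i$ with $(\beta,\alpha_i)=1$ contribute $1/E_i$. Thus
\[
\xi|_{u=-1}=\prod_m(1-y^m)^{-2}(1+y^m)^{n(\Phi_i)-n}=\theta|_{u=-1}\prod_{m\ \mathrm{odd}}(1-y^m)^{n-n(\Phi_i)-2},
\]
by Euler's identity $\prod_m(1+y^m)^{-1}=\prod_{m\text{ odd}}(1-y^m)$. For the finite types $A_n$, $D_n$, $E_6$, $E_7$, $E_8$, the orthogonal of a root has type $A_{n-2}$, $A_1\times D_{n-2}$, $A_5$, $D_6$, $E_7$. In each case
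\begin{equation}\label{drop}
n-\kappa=n(\Phi_i)-\kappa(\Phi_i)+2,
\end{equation}
and the second formula follows.
\end{proof}

\begin{definition}
We define $G=G_\Phi\in\Z[u][[y]]$ and $\hZ=Z/G$ by induction on $n$. In type $\widetilde A_1$ the series $\hZ=\prod_{\beta\in\Phi^+}(1-ux^\beta)^{-1}$ is invariant, and it determines $G$ by Lemma \ref{unique}. For $n\ge2$ we put $G=G_{\Phi_i}\xi/\theta$.
\end{definition}

By construction,
\begin{equation}\label{hatres}
\Res_i\hZ=\begin{cases}\theta\,\hZ_{\Phi_i}/E_i&\text{if }n\ge2,\\ \prod_{m\ge1}(1-y^m)^{-1}(1-u^2y^m)^{-1}&\text{if }n=1.\end{cases}
\end{equation}
Lemma \ref{basic}(2), Proposition \ref{onestep} and induction give
\begin{equation}\label{values}
G(0,y)=G(u,0)=1,\qquad G(-1,y)=\prod_{m\ \mathrm{odd}}(1-y^m)^\kappa .
\end{equation}

We now iterate \eqref{hatres}. Let $I_1=\{i_1,\dots,i_r\}$ be a set of pairwise non-adjacent nodes, and let $\Psi$ be the set of roots orthogonal to all $\alpha_{i_k}$. Let $B$ be the set of $\beta\in\Phi^+$ for which the first nonzero term of the sequence $(\beta,\alpha_{i_1}),\dots,(\beta,\alpha_{i_r})$ equals $1$. Put
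\[
e(\beta)=\sum_k(\beta,\alpha_{i_k}),\qquad \beta^*=2\beta-\sum_k(\beta,\alpha_{i_k})\alpha_{i_k}.
\]

\begin{proposition}\label{iterated}
The residue $R=\Res_{i_r}\cdots\Res_{i_1}\hZ$ is given by
\[
R=\hZ_\Psi\prod_{\beta\in B}\frac1{1-u^{2-e(\beta)}x^{\beta^*}}\ \prod_{m\ge1}\big((1-y^m)(1-u^2y^m)\big)^{-r_m},
\]
where $r_m=r$ for $m$ even, and $r_m=r-\frac12\big(n-\kappa-n(\Psi)+\kappa(\Psi)\big)$ for $m$ odd.
\end{proposition}

\begin{proof}
The root $\alpha_{i_k}$ is simple in the system orthogonal to the preceding ones. Apply \eqref{hatres} to its component, and put $x_{i_k}=1/u$ in the other factors. For odd $m$, $r_m$ is the number of steps at which this component has type $\widetilde A_1$. Such a step does not change $n-\kappa$, and by \eqref{drop} any other step lowers it by $2$.
\end{proof}

For $n\ge2$ we fix the following choice of $I_1$ from now on. Let $0$ be a node at which $\delta$ has coefficient $1$. If the diagram is bipartite, $I_1$ is the set of nodes at odd distance from $0$. For the cycle $\widetilde A_n$ with $n$ even, $I_1=\{1,3,\dots,n-1\}$. This choice has two properties.
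\begin{itemize}
\item[(i)] The only roots in the span of $\delta$ and the $\alpha_i$, $i\in I_1$, are the $\pm\alpha_i+m\delta$.
\item[(ii)] If $\lambda,\mu\in Q$ have even pairing with all $\alpha_i$, $i\in I_1$, then $(\lambda,\mu)$ is even.
\end{itemize}
Property (i) holds because $0\notin I_1$. For (ii) we may assume that $\lambda$ and $\mu$ are supported outside $I_1$, and the bipartite case is then clear. In the other case the coordinates of $\lambda$ at the even nodes all have the same parity, and so do those of $\mu$. Thus $(\lambda,\mu)\equiv\lambda_0\mu_n+\lambda_n\mu_0\equiv0\pmod2$.

By (ii), all components of $\Psi$ have type $\widetilde A_1$, so $\hZ_\Psi=\prod_{\beta\in\Psi^+}(1-ux^\beta)^{-1}$. Suppose that the first nonzero pairing of $\beta\in B$ occurs at $i_k$. The involution $\beta\mapsto s_{i_{k+1}}\cdots s_{i_r}\beta$ of $B$ fixes $\beta^*$ and replaces $e(\beta)$ by $2-e(\beta)$. Therefore
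\begin{equation}\label{selfdual}
R=\prod_{\nu\ne0}\prod_{k\in\Z}(1-u^kx^\nu)^{-a(k,\nu)},\qquad a(k,\nu)=a(2-k,\nu)\ge0,
\end{equation}
with finitely many factors for each $\nu$.

\section{Evaluation of the correction factor}\label{s4}

\begin{theorem}\label{G}
We have $G=\prod_{m\ \mathrm{odd}}(1-u^2y^m)^\kappa$, and $D\hZ$ is holomorphic on $\C\times\Omega$.
\end{theorem}

We argue by induction on $n$, and so assume the results of this section for systems of smaller rank. The plan is to show that $G$ is holomorphic and that it can vanish only where the asserted product does.

\begin{lemma}\label{Ghol}
The series $G$ is holomorphic on $\C\times\{|y|<1\}$.
\end{lemma}

\begin{proof}
For $n=1$ we have $G=DZ/\prod_\beta(1+ux^\beta)$, and for given $(u,y)$ we can choose $x$ so that the denominator is nonzero.

Let $n\ge2$, and write $\Res$ for the iterated residue at $I_1$. Then $G=(\Res Z)/R$, where $1/R$ is holomorphic. So $G$ is meromorphic for $u\ne0$ and $|y|<1$, and holomorphic near $y=0$. Its poles are poles of $\Res Z$ that depend only on $(u,y)$. By (i), such poles can come only from the roots $\pm\alpha_i+m\delta$, $i\in I_1$.

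Writing $Z=(DZ)/D$, we see that they lie on the curves $u^4y^{2m}=1$, $m\ge1$. Now write $Z=S/\Delta$. The only terms of \eqref{S} that contribute to $\Res S$ have $\alpha_i\in\Phi_w$ for all $i\in I_1$. For these, $-\alpha_i+m\delta\notin\Phi_w$, since $w^{-1}\delta$ is positive. So $\Res S$ has no such poles, and $1/\Delta$ contributes poles of order at most $r$ on the curves $u^{\pm2}y^{2m}=1$. Comparing the two descriptions, we are left with poles of order at most $r$ on $u^2y^{2m}=1$, $m\ge1$. By Proposition \ref{iterated} these are cancelled by $1/R$.

Finally, the Taylor coefficients of $G$ in $y$ are polynomials in $u$, so $G$ extends to $u=0$.
\end{proof}

In the next three lemmas we fix $y$ with $0<|y|<1$, and put
\[
T=\{x:x^\delta=y\},\qquad U=\{u\in\C^\times:u^2y^m\ne1\text{ for all odd }m\ge1\},\qquad\hS=\Delta\hZ .
\]
By a \emph{compact orbit} we mean a subset of $T$ (or of a coset of a subtorus) obtained by fixing all the $|x_j|$. Note that $G(\cdot,y)$ is not identically zero, by \eqref{values}.

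For $\beta\in\Phi^+$, choose $w$ of least length with $\beta=w\alpha_i$ for some $i$. Then $(\beta_j,\beta)>0$ for all $\beta_j\in\Phi_w$, by \cite[Lemma 4.6.2]{BB}. Since $w^{-1}\beta_j<0$, we have
\begin{equation}\label{transport}
(\beta_j,\beta)=1\quad\text{or}\quad\beta_j=\beta-m\delta\ \text{ with }m\ge1 .
\end{equation}

\begin{lemma}\label{structure}
On the hypersurface $u^2x^{2\beta}=1$ of $T\times U$ we have
\[
(1-u^2x^{2\beta})\hS=\sum_\eps\psi_\eps\cdot\eps\hS_{\Phi\cap\beta^\perp},
\]
where $\eps$ runs over the products of the $\eps_\gamma$, and the functions $\psi_\eps$ are holomorphic.
\end{lemma}

\begin{proof}
First let $\beta=\alpha_i$. There is no pole on $x_i=-1/u$. On $x_i=1/u$, the factors of $\Delta$ at the roots having pairing $-1$ with $\alpha_i$ multiply to $E_i$. Those at the roots $-\alpha_i+m\delta$ give $\prod_m(1-u^2y^{2m})$. Thus \eqref{hatres} yields
\[
\Res_i\hS=c(u)\,\hS_{\Phi_i}\prod_{\gamma\in\Phi^+,\ (\gamma,\alpha_i)=1}(1-x^{2\gamma}),
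\]
with $c$ holomorphic on $U$.

In general we have $\hS=K_{\beta_1}\cdots K_{\beta_k}w\hS$, with $w$ as above, and $w\Phi_i^+=\Phi^+\cap\beta^\perp$ by \eqref{transport}. It remains to cancel the denominators $1-u^2x^{2\beta_j}$ of the $K_{\beta_j}$. If $\beta_j=\beta-m\delta$, the denominator is the nonzero constant $1-y^{-2m}$. Otherwise it equals $1-x^{-2\gamma}$, where $\gamma=\beta-\beta_j$ is a root with $(\gamma,\beta)=1$ and $w^{-1}\gamma>0$. So $1-x^{2\gamma}$ is one of the displayed factors of $w\Res_i\hS$. Distinct $\beta_j$ give distinct factors.
\end{proof}

\begin{lemma}\label{nopoles}
The function $D\hZ$ is holomorphic on $T\times\C^\times$.
\end{lemma}

\begin{proof}
This is clear for $n=1$, so let $n\ge2$. Suppose that $\hZ=Z/G$ has a pole of order $k\ge1$ along $u=u_0$. Put $g=(u-u_0)^k\hZ|_{u=u_0}$. This is a nonzero meromorphic function on $T$, fixed by all $\sigma_w$ for $u=u_0$. We first show that it is holomorphic.

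Assume that $u_0^2y^{2m}\ne1$ for all $m\ge1$. Then the residues of $\hZ$ along the hypersurfaces $x^\beta=\pm1/u$ are regular in $u$ at $u_0$, at generic points. For simple $\beta$ this follows from \eqref{hatres} and the induction hypothesis. For other $\beta$ it follows from $\hZ=\sigma_w\hZ$ and \eqref{transport}. Near a generic point of a possible pole of $g$, at most two of these hypersurfaces come together. There $(u-u_0)^k\hZ$ is a holomorphic function plus at most two simple fractions in $x^\beta$, whose numerators tend to $0$ as $u\to u_0$. So $g$ has no poles.

Assume now that $u_0^2y^{2m}=1$ for some $m\ge1$. Then $u_0\in U$ and $|u_0|>1$. The same argument, using Lemma \ref{structure}, shows that $\Delta g$ is holomorphic. As in the proof of Lemma \ref{basic}(3), $\Delta g$ vanishes on $x_i^2=1$, so $g$ has no pole there. By \eqref{transport} and $|u_0|>1$, the $J_{\beta_j}$ are regular at generic points of $x^{2\beta}=1$. Hence $g$ has no poles in this case either.

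Choose a compact orbit $C$ on which $|x^\beta|\ne|u_0|$ for all $\beta\in\Phi^+$. On $C$ the operators
\[
J_\beta^{-1}=\frac{x^\beta(1-u_0x^\beta)}{x^\beta-u_0}P_\beta^++x^\beta P_\beta^-
\]
have norm $O(|x^\beta|)$. Since $wg=J_{\beta_k}^{-1}\cdots J_{\beta_1}^{-1}g$, we get $\max_C|wg|\to0$ as $\ell(w)\to\infty$. Take for $w$ the large powers of a translation and of its inverse. They move $C$ equally far in opposite directions, so the three circles theorem gives $g=0$ on $C$. This is a contradiction.
\end{proof}

\begin{lemma}\label{zeros}
The function $G(\cdot,y)$ has no zeros in $U$.
\end{lemma}

\begin{proof}
Let $\widetilde U$ be the universal cover of $U$. We prove the following claim by induction on $n(\Psi)$.

\emph{Let $\Psi$ be the orthogonal of pairwise orthogonal roots $\gamma_1,\dots,\gamma_s$, $s\ge0$, and let $T'$ be a component of $\{x\in T:x^{2\gamma_j}=1\text{ for all }j\}$. Let $f=\psi\cdot\eps\hS_\Psi$, with $\psi$ holomorphic on $T'\times\widetilde U$. Let $C\subset T'$ be a compact orbit on which $|u_1x^\beta|\ne1$ for all $\beta\in\Psi^+$. Then the germ at $u_1$ of $\int_Cf$, taken with Haar measure, extends holomorphically to $\widetilde U$.}

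This is clear if $\Psi$ is empty. In general, by Lemma \ref{nopoles}, the poles of $f$ are simple and lie on $x^\beta=\pm1/u$, $\beta\in\Psi^+$. The compact orbits in $T'$ form a real affine space, in which the conditions $|ux^\beta|=1$ define a locally finite family of hyperplanes. These are distinct except for a discrete set of values of $|u|$.

For any other $u$, join two orbits $C,C'$ by a path that crosses one hyperplane at a time. By the residue theorem, $\int_Cf-\int_{C'}f$ is a finite sum of integrals of residues of $f$ over compact orbits in the hypersurfaces $u^2x^{2\beta}=1$. The substitution $x^\lambda\mapsto u^{-(\lambda,\beta)/2}x^\lambda$ identifies such a hypersurface with $x^{2\beta}=1$, and does not change $x^\gamma$ for $\gamma\perp\beta$. By Lemma \ref{structure}, applied to the component of $\beta$ in $\Psi$, the new integrands are sums of functions of the kind in the claim, for $\Psi\cap\beta^\perp$. So $\int_Cf-\int_{C'}f$ extends to $\widetilde U$.

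Every point of $\widetilde U$ has a neighborhood on which some $\int_{C'}f$ is defined and holomorphic. Hence $\int_Cf$ continues along every path, which proves the claim.

Now take $s=0$, $f=\hS$, and the orbit $C$ given by $|x_j|=|y|^{1/h}$. For small $u$ the power series $S$ converges on $C$, so $\int_C\hS=\CT(S)/G=1/G$. By the claim, $1/G$ has no poles in $U$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{G}]
By Lemmas \ref{Ghol} and \ref{zeros} and by \eqref{values}, the zeros of $G$ lie on the disjoint irreducible curves $u^2y^m=1$, $m$ odd. Let $e_m$ be the order of $G$ along the $m$-th curve, and put
\[
G_M=G\prod_{m\le M,\ m\text{ odd}}(1-u^2y^m)^{-e_m}=1+\sum_{k,m\ge1}g_{k,m}u^ky^m .
\]
This function is holomorphic on $\C\times\{|y|<1\}$, so $|g_{k,m}|\le C_A\,A^{-k}2^m$ for every $A>0$. The $g_{k,m}$ are integers. Hence only finitely many nonzero ones have $m/k$ below any given bound.

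If $G_M\ne1$, let $\tau$ be the least value of $m/k$ with $g_{k,m}\ne0$. As $y\to0^+$, the function $G_M(zy^{-\tau},y)$ tends locally uniformly to a nonconstant polynomial in $z$ with constant term $1$. By Hurwitz's theorem, $G_M$ has zeros with $|u|\asymp y^{-\tau}$. But all its zeros satisfy $|u|\ge|y|^{-(M+1)/2}$. So $\tau\ge(M+1)/2$, and $G_M\to1$ formally as $M\to\infty$.

Thus $G=\prod_{m\text{ odd}}(1-u^2y^m)^{e_m}$. Putting $u=-1$ and using \eqref{values}, we get $e_m=\kappa$. Lastly, $D\hZ=DZ/G$ has no poles on the zeros of $G$, by Lemma \ref{nopoles}.
\end{proof}

\section{The local-global identity}\label{s5}

In this section $n\ge2$. Fix $q\equiv1\pmod4$, so that $(p/p')=(p'/p)$, and put $u_p=|p|^{-1/2}$. Let $\hat z_\lambda$ be the coefficients of $\hZ$.

For a monic squarefree $F$ of degree $d$, put
\[
\mathcal L_F(X)=\sum_{g\ \mathrm{monic}}\Big(\frac gF\Big)|g|^{-1/2}X^{\deg g}.
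\]
We have $\mathcal L_1=(1-q^{1/2}X)^{-1}$, and $\mathcal L_F$ is a polynomial for $F\ne1$. Its functional equation (see \cite{R}) says the following. For $d$ odd, $\mathcal L_F$ is palindromic of degree $d-1$. For $d$ even, $(1-q^{1/2}X)\mathcal L_F$ is palindromic of degree $d$.

The next lemma is the standard argument for functional equations, as in \cite{CG}.

\begin{lemma}\label{global}
The series $\mathcal D_q\hZ$ is invariant for $u=q^{1/2}$.
\end{lemma}

\begin{proof}
Fix $i$, and write $\lambda_p=\lambda_p'+a_p\alpha_i$ with $\lambda_p'$ not involving $\alpha_i$. We fix the $\lambda_p'$ and sum over the $a_p$. Put $N_p=-(\lambda_p',\alpha_i)$, and let $F$ be the product of the $p$ with $N_p$ odd. The product of residue symbols in $\mathcal D_q\hZ$ equals
\[
\prod_{\{p,p'\}}\Big(\frac p{p'}\Big)^{(\lambda_p',\lambda_{p'}')}\prod_p\eta_p^{a_p},\qquad \eta_p=\prod_{p'\ne p}\Big(\frac p{p'}\Big)^{N_{p'}} .
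\]
Here $\eta_p=(p/F)$ if $p\nmid F$.

Since $\hZ$ is invariant, $\sum_a\hat z_{\lambda_p'+a\alpha_i}(u_p)X^a$ equals $A_p(X)$ for $N_p$ odd, and $A_p(X)/(1-u_pX)$ for $N_p$ even. In both cases $A_p$ is palindromic of degree $2\lfloor N_p/2\rfloor$, and $A_p=1$ if $\lambda_p'=0$. Up to a sign and a monomial in the other variables, the sum over the $a_p$ is therefore
\begin{equation}\label{rankone}
\mathcal L_F(x_i)\prod_pA_p(\eta_px_i^{\deg p}).
\end{equation}
The finite product is palindromic of degree $N-\deg F$, where $N=\sum_pN_p\deg p\equiv\deg F\pmod2$. The functional equation of $\mathcal L_F$ now gives invariance at $i$.
\end{proof}

\begin{proposition}\label{A1}
The series $\hZ$ satisfies {\rm(A1)}.
\end{proposition}

\begin{proof}
By Lemmas \ref{global} and \ref{unique}, $\mathcal D_q\hZ=\Theta(y)\hZ|_{u=q^{1/2}}$ for some series $\Theta$. We compare the iterated residues at $I_1$, that is, at $x_i=q^{-1/2}$ for $i\in I_1$.

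Fix the parts $\lambda_p'$ of the $\lambda_p$ supported outside $I_1$, and put $N_{p,i}=-(\lambda_p',\alpha_i)$. As in \eqref{rankone}, the sum over the remaining coordinates is a product of series $\mathcal L_{F_i}(x_i)$, $i\in I_1$, and of finitely many polynomials $A_p$. Each $A_p$ now has $r$ variables and is palindromic in each of them.

The residue vanishes unless all $F_i=1$, that is, unless all $N_{p,i}$ are even. In that case all the signs $\eta$ are $1$, and by (ii) so is the product of symbols attached to the $\lambda_p'$. Put
\[
N_p=\sum_{i\in I_1}N_{p,i},\qquad \nu_p=\lambda_p'+\tfrac12\sum_{i\in I_1}N_{p,i}\alpha_i .
\]
On the residue locus, $x^{\deg(p)\lambda_p'}=u_p^{-N_p/2}x^{\deg(p)\nu_p}$. So the contribution of $p$ is $x^{\deg(p)\nu_p}$ times
\[
u_p^{-N_p/2}A_p(u_p,\dots,u_p)=u_p^{N_p/2}A_p(1/u_p,\dots,1/u_p).
\]
The right side is the coefficient of $x^{\nu_p}$ in $R$, evaluated at $u=u_p$. Hence the residue of $\mathcal D_q\hZ$ is the Euler product $\prod_pR(u_p,x^{\deg p})$. We have
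\[
\prod_p\big(1-u_p^kx^{\deg(p)\nu}\big)^{-1}=\big(1-q^{(2-k)/2}x^\nu\big)^{-1}.
\]
By the symmetry \eqref{selfdual}, the Euler product equals $R|_{u=q^{1/2}}$. Therefore $\Theta=1$.
\end{proof}

\begin{proof}[Proof of Theorems \ref{main} and \ref{residue}]
By Theorem \ref{G} and Lemma \ref{order}(3), $\hZ$ satisfies (A2), and by Proposition \ref{A1} it satisfies (A1).

For completeness we recall why the solution is unique. Suppose that two solutions first differ at $\lambda$, by a polynomial $d(u)$. The coefficient of $x^\lambda$ in $\mathcal D_qf$ is $qf_\lambda(q^{-1/2})$ plus terms involving coefficients of smaller height. So (A1) gives $d(u)=u^2d(1/u)$, while (A2) gives $u^2\mid d$. Hence $d=0$.

Thus $\cZ=\hZ$, and the two theorems are Theorem \ref{G} and \eqref{hatres}.
\end{proof}

\appendix
\section{Small imaginary roots}

The coefficients below are computed from \eqref{odd}, \eqref{even} and $\CT(\Delta Z)=1$.

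\begin{ex}
In type $\widetilde A_3$ we have $z_\delta=0$ and $\kappa=1$, so Theorem \ref{main} gives $\hat z_\delta=u^2$. We check (A1) at $\delta$. The sum runs over quadruples $(t_0,\dots,t_3)\in\mathbb F_q^4$. A term vanishes if two adjacent $t_i$ are equal, unless all four are. With $\chi$ the quadratic character of $\mathbb F_q$, the sum is
\[
q^{-2}\sum_t\prod_{i\bmod4}\chi(t_i-t_{i+1})+q\,\hat z_\delta(q^{-1/2})=(q-1)+1=\hat z_\delta(q^{1/2}).
\]
With $Z$ in place of $\cZ$ the two sides would be $q-1$ and $0$.
\end{ex}

\begin{ex}
In type $\widetilde A_2$ we have $\kappa=0$, and
\[
z_{2\delta-2\alpha_0}=u^2,\qquad z_{2\delta-\alpha_0}=0,\qquad z_{2\delta}=3u^2 .
\]
The coefficient of $y^2$ in $\Res_0Z$ is therefore
\[
u^2(u^2+u^{-2})-u^3(u+u^{-1})+3u^2=1+2u^2 .
\]
In Theorem \ref{residue}, $\theta$ contributes $1+u^2$, and the two roots $\alpha_0+\alpha_1$, $\alpha_0+\alpha_2$ together contribute $u^2$.
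\end{ex}

\begin{ex}
In type $\widetilde D_4$, with central node $c$, we have $z_\delta=z_{\delta-2\alpha_c}=u^4$ and $z_{\delta-\alpha_c}=0$. Since $\kappa=2$, we get $\hat z_\delta=u^4+2u^2$. The coefficient of $y$ in $\Res_c\cZ$ is
\[
u^4(u^2+u^{-2})-u^5(u+u^{-1})+u^4+2u^2=3u^2 .
\]
In Theorem \ref{residue}, $\Phi_c$ has three components of type $\widetilde A_1$, and each contributes $u^2$.
\end{ex}

\end{document}
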